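\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The first eigenvalue of the Kohn Laplacian on Reinhardt hypersurfaces]
{A short proof of the sharp upper bound for the first positive eigenvalue
of the Kohn Laplacian on Reinhardt real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed plane curve of positive curvature is the logarithmic image of a
compact strictly pseudoconvex Reinhardt hypersurface in $\mathbb{C}^2$.
Dall'Ara and Son bounded the first positive eigenvalue of the Kohn Laplacian
on this hypersurface by $1/(4\pi)$ times the integral of the squared
curvature, and proved that equality characterizes circles. We give a short
proof of their theorem. Its difficult part, that circles attain the bound,
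follows from one identity, which expresses each positive eigenvalue as a
weighted average of the numbers $\kappa k^2/2$, $k\geq 1$, where $\kappa$ is
the curvature of the circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Box_b=\bar\partial_b^{\,*}\bar\partial_b$ be the Kohn Laplacian on
functions on a smooth, compact, strictly pseudoconvex hypersurface
$M\subset\mathbb{C}^2$ with pseudohermitian structure $\theta$. By the work of
Kohn \cite{Kohn} and Burns--Epstein \cite{BE90} (see also
\cite[Section~3]{LLS}), there is an orthogonal decomposition
\begin{equation}\label{e:spectral}
	L^2(M)=\ker\Box_b\oplus\bigoplus_{j\geq 1}\ker(\Box_b-\lambda_j),
	\qquad 0<\lambda_1<\lambda_2<\cdots,
\end{equation}
and the eigenfunctions with positive eigenvalue are smooth. These qualitative
facts, which define $\lambda_1=\lambda_1(\Box_b)$, are all that we need from
the general theory. Chanillo, Chiu, and Yang \cite{CCY} bounded $\lambda_1$
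from below in terms of the Webster curvature, and Li, Lin, and Son \cite{LLS}
bounded it from above in terms of a defining function. Both bounds are
attained on the sphere. Dall'Ara and Son \cite{DS} found a sharp bound for a
class of $3$-tori, and the aim of this note is to simplify its proof.
\medskip

A real hypersurface $M\subset\mathbb{C}^2_{z,w}$ is \emph{Reinhardt} if it is
preserved by the rotations $(z,w)\mapsto(e^{ix}z,e^{iy}w)$. In the terminology
of \cite{DS}, it has a \emph{closed generating curve} if it is also compact,
connected, and disjoint from $\{zw=0\}$. Such an $M$ is parametrized by
\begin{equation}\label{e:param}
	z=e^{\xi(s)+ix},\quad w=e^{\eta(s)+iy},\qquad
	s\in\mathbb{R}/\ell\mathbb{Z},\quad x,y\in\mathbb{R}/2\pi\mathbb{Z},
\end{equation}
where the generating curve $\gamma=(\xi,\eta)$ is a smooth simple closed plane
curve of length $\ell$, and $s$ is arc length. Strict pseudoconvexity means
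that, for a suitable orientation, the curvature $\kappa$ of $\gamma$ is
positive. Then $\int_0^\ell\kappa\,ds=2\pi$, by the theorem of turning
tangents. As in \cite{BE88,DS}, we equip $M$ with the \emph{normalized
pseudohermitian structure}
\begin{equation}\label{e:theta}
	\theta=\eta'\,dx-\xi'\,dy.
\end{equation}

The result to be proved is
\begin{thm}[Dall'Ara--Son \cite{DS}]\label{thm:main}
	Suppose that $M\subset\mathbb{C}^2$ is a strictly pseudoconvex Reinhardt
	hypersurface whose generating curve $\gamma$ is closed, of length $\ell$
	and curvature $\kappa>0$. The Kohn Laplacian of the structure
	\eqref{e:theta} satisfies
	\begin{equation}\label{e:main}
		\lambda_1(\Box_b)\leq\frac{1}{4\pi}\int_0^\ell\kappa^2\,ds.
	\end{equation}
	The two sides are equal exactly when $\gamma$ is a circle, that is, when
	there are $a,b>0$ with
	\[
		M=\left\{\bigl(\log (a|z|)\bigr)^2+\bigl(\log (b|w|)\bigr)^2
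		=\frac{\ell^2}{4\pi^2}\right\}.
	\]
\end{thm}

The difficulty is to show that circles give equality. This requires a lower
bound for $\lambda_1$, and hence a uniform spectral gap for infinitely many
periodic differential equations. The proof in \cite{DS} passes through the
Whittaker--Hill and Ince equations, reduces to odd eigenfunctions, and arrives
at an infinite nonsymmetric tridiagonal matrix. An induction on characteristic
polynomials then excludes the eigenvalues of its finite sections from a
complex sector, and a spectral approximation theorem transfers the conclusion
to the infinite matrix. The same differential equations govern the spectral
gap of the von Mises measures $e^{c\cos t}dt$ on the circle. In that context,
Demin \cite[Proposition~5.1]{Demin} has recently given a short proof of a
lower bound, stronger than the one needed here, by combining a Darboux
transformation with Barta's inequality.

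We instead multiply the recurrence for the Fourier coefficients $c_k$ of an
eigenfunction by $k\bar c_k$ and sum over $k\geq1$. One side is real and the
other is purely imaginary, and the gap follows. There is no reduction by
parity, no truncation or approximation theorem, no Darboux transformation, and
no comparison function to find.
\medskip

We close the introduction with the origins of the ingredients. The separation
of variables, the use of the unit tangent as a test function, and the
recurrence (in a real form) come from \cite{DS}. Sections \ref{s:analysis} and
\ref{s:upper} shorten the corresponding parts of that paper, in particular by
avoiding the Tanaka--Webster connection. Test functions in the range of
$\Box_b$ were used in \cite{LLS}. The summation in Section~\ref{s:equality} is
a weighted version of Bendixson's argument \cite{Bendixson}, which bounds the
real parts of the eigenvalues of a matrix by discarding its skew part. The
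cancellation it exploits is known in kinetic theory, where it is the circle
case of an identity of Frouvelle and Liu \cite[Section~2.1]{FL}; see also
\cite{CTV}. Our contribution is to observe that this cancellation settles the
equality case of Theorem~\ref{thm:main}. Each of these ingredients is derived
below.

\section{The Kohn Laplacian on Reinhardt real hypersurfaces}\label{s:analysis}

Let $M$ be as in Theorem~\ref{thm:main}. We regard functions of $s$ as
functions on $M$, and we write the generating curve in complex notation,
$\gamma=\xi+i\eta$. Its unit tangent $\tau:=\gamma'$ satisfies
\begin{equation}\label{e:frenet}
	|\tau|=1,\qquad \tau'=i\kappa\tau.
\end{equation}
Thus $\xi''=-\kappa\eta'$ and $\eta''=\kappa\xi'$, which gives
\[
	d\theta=\kappa\,ds\wedge(\xi'dx+\eta'dy),\qquad
	dV:=|\theta\wedge d\theta|=\kappa\,ds\,dx\,dy.
\]
The inner product of $L^2(M)=L^2(M,dV)$ is denoted by $(\cdot,\cdot)$.

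\begin{prop}\label{prop:box}
	For $f\in C^\infty(\mathbb{R}/\ell\mathbb{Z})$ and $m,l\in\mathbb{Z}$,
	\begin{equation}\label{e:box}
		\Box_b\bigl(f(s)z^mw^l\bigr)
		=-\frac{1}{2\kappa}\bigl(f''+2(m\xi'+l\eta')f'\bigr)z^mw^l.
	\end{equation}
	Moreover, every positive eigenvalue of $\Box_b$ has an eigenfunction
	$f(s)z^mw^l$ with $f$ smooth, real, and nonconstant.
\end{prop}

\begin{proof}
	Put $L=\partial_s-i\xi'\partial_x-i\eta'\partial_y$. By \eqref{e:param},
	\begin{equation}\label{e:L}
		\bar Lz=\bar Lw=0,\qquad Lz=2\xi'z,\qquad Lw=2\eta'w.
	\end{equation}
	So $L$ spans $T^{1,0}M$, and its squared Levi norm is
	$-i\,d\theta(L,\bar L)=2\kappa$. For smooth $u$ and $v$, the definition of
	$\Box_b$ and an integration by parts give
	\[
		(\Box_bu,v)=\int_M\frac{(\bar Lu)(L\bar v)}{2\kappa}\,dV
		=-\frac12\int_M(L\bar Lu)\,\bar v\,ds\,dx\,dy,
	\]
	because $L$ is divergence free for $ds\,dx\,dy$. Hence
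	$\Box_b=-(2\kappa)^{-1}L\bar L$, and \eqref{e:box} follows from
	\eqref{e:L}.

	Now let $\Box_bu=\lambda u$ with $\lambda>0$ and $u\neq0$. The
	coefficients of $\Box_b$ do not depend on $(x,y)$, so each Fourier
	component $u_{ml}(s)e^{imx+ily}$ of $u$ solves the same equation. Choose a
	nonzero component and write it as $f(s)z^mw^l$, with
	$f=e^{-m\xi-l\eta}u_{ml}$. By \eqref{e:box}, the eigenvalue equation is
	equivalent to
	\begin{equation}\label{e:ode}
		-f''-2\lambda\kappa f=2(m\xi'+l\eta')f'.
	\end{equation}
	Its coefficients are real, so we may replace $f$ by a nonzero real or
	imaginary part. Since $\lambda\kappa>0$, no nonzero constant solves
	\eqref{e:ode}.
\end{proof}

\section{The upper bound}\label{s:upper}

In this section we test $\Box_b$ on the single function $\tau$.

\begin{prop}\label{prop:upper}
	Inequality \eqref{e:main} holds. If it is an equality, then $\gamma$ is a
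	circle.
\end{prop}

\begin{proof}
	Formula \eqref{e:box} with $m=l=0$, together with \eqref{e:frenet}, gives
	\begin{equation}\label{e:tau}
		\Box_b(2i\gamma)=\tau,\qquad
		\Box_b\tau=\left(\frac{\kappa}{2}-\frac{i\kappa'}{2\kappa}\right)\tau.
	\end{equation}
	By the first identity, $\tau$ is orthogonal to $\ker\Box_b$. By
	\eqref{e:spectral} and the second identity,
	\[
		\lambda_1\leq\frac{(\Box_b\tau,\tau)}{(\tau,\tau)}
		=\frac{\frac12\int_0^\ell(\kappa^2-i\kappa')\,ds}{\int_0^\ell\kappa\,ds}
		=\frac{1}{4\pi}\int_0^\ell\kappa^2\,ds,
	\]
	with equality only if $\Box_b\tau=\lambda_1\tau$. In that case
	\eqref{e:tau} gives $\lambda_1=\kappa/2-i\kappa'/(2\kappa)$ at every
	point. Taking real parts shows that $\kappa$ is constant, so $\gamma$ is a
	circle.
\end{proof}

\section{Equality for circles}\label{s:equality}

For a circle we have $\kappa\ell=2\pi$, so the right-hand side of
\eqref{e:main} is $\kappa/2$. It remains to prove the matching lower bound.

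\begin{prop}\label{prop:circle}
	If $\kappa$ is constant, then every positive eigenvalue $\lambda$ of
	$\Box_b$ satisfies $\lambda\geq\kappa/2$.
\end{prop}

\begin{proof}
	By Proposition~\ref{prop:box}, equation \eqref{e:ode} has a smooth, real,
	nonconstant periodic solution $f$ for some $m,l$. Since
	$\tau(s)=\tau(0)e^{2\pi is/\ell}$, the Fourier series of $f$ can be
	written as
	\[
		f=\sum_{k\in\mathbb{Z}}c_k\tau^k,\qquad c_{-k}=\bar c_k.
	\]
	The $c_k$ decay faster than any power of $|k|$, and $c_k\neq0$ for some
	$k\geq1$.

	Put $\mu=m+il$, so that $2(m\xi'+l\eta')=\bar\mu\tau+\mu\tau^{-1}$. Using
	$(\tau^k)'=i\kappa k\tau^k$, we compare the coefficients of $\tau^k$ in
	\eqref{e:ode} and divide by $\kappa$:
	\begin{equation}\label{e:rec}
		(\kappa k^2-2\lambda)c_k
		=i\bigl(\bar\mu(k-1)c_{k-1}+\mu(k+1)c_{k+1}\bigr).
	\end{equation}
	Multiply by $k\bar c_k$ and sum over $k\geq1$. The first term on the right
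	vanishes for $k=1$, so shifting its index by one gives
	\[
		\sum_{k\geq1}k(\kappa k^2-2\lambda)|c_k|^2
		=i\sum_{k\geq1}k(k+1)
		\bigl(\bar\mu\,c_k\bar c_{k+1}+\mu\,\bar c_kc_{k+1}\bigr).
	\]
	The left side is real and the right side is purely imaginary. Both
	therefore vanish, and
	\begin{equation}\label{e:average}
		\lambda=\frac{\kappa}{2}\cdot
		\frac{\sum_{k\geq1}k^3|c_k|^2}{\sum_{k\geq1}k|c_k|^2}
		\geq\frac{\kappa}{2},
	\end{equation}
	as claimed.
\end{proof}

Propositions \ref{prop:upper} and \ref{prop:circle} together prove
Theorem~\ref{thm:main}.
\medskip

\noindent\textit{Remark:} The argument also determines the first eigenspace
when $\gamma$ is a circle. If $\lambda=\kappa/2$, then \eqref{e:average}
forces $c_k=0$ for $k\geq2$, so $c_1\neq0$. Equation \eqref{e:rec} with $k=2$
gives $\mu=0$, and with $k=0$ it then gives $c_0=0$. This applies to every
nonzero real periodic solution of \eqref{e:ode}, for every $m,l$. The
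eigenspace of $\lambda_1=\kappa/2$ is therefore two-dimensional, spanned by
$\xi'$ and $\eta'$.

\end{document}
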